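\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{trace}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Heat content, torsional rigidity and the trace of the Dirichlet heat semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the heat content $Q$ and the heat trace $Z$ of an arbitrary open set in $\R^m$ satisfy $Q(t)\le(4\pi t)^{m/2}Z(t)\le Q(t/3)$ for all $t>0$. The first inequality is sharp in each dimension, and $1/3$ is the best constant independent of the dimension. In particular the Dirichlet spectrum determines the torsional rigidity up to a factor of $3$. We also compare heat content and heat trace on complete Riemannian manifolds with Ricci curvature bounded below.\\\\
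2020 Mathematics Subject Classification 35K08, 35P15, 58J35, 60J65.
\end{abstract}

\section{Introduction}\label{sec1}

Let $M$ be a complete, connected $C^\infty$ Riemannian manifold of dimension $m$ without boundary, and let $\Omega\subset M$ be open and non-empty. We write $-\Delta$ for the Dirichlet Laplacian in $L^2(\Omega)$ and $p_\Omega(x,y;t)$ for its heat kernel, extended by zero outside $\Omega\times\Omega$. The solution of the Dirichlet heat equation with initial value $1$ is
\[
u_\Omega(x;t)=\int_\Omega p_\Omega(x,y;t)\,dy.
\]
The heat content, the torsional rigidity and the heat trace are
\[
Q_\Omega(t)=\int_\Omega u_\Omega(x;t)\,dx,\quad
P_\Omega=\int_0^\infty Q_\Omega(t)\,dt,\quad
Z_\Omega(t)=\int_\Omega p_\Omega(x,x;t)\,dx.
\]
Each of them may be infinite. If $Z_\Omega(t)<\infty$ for some $t$, then the spectrum consists of eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and $Z_\Omega(t)=\sum_je^{-t\lambda_j}$.

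For bounded $\Omega$ with smooth boundary one has, as $t\to0$,
\begin{align}\label{eq1}
\begin{split}
Q_\Omega(t)&=\vol(\Omega)-2\pi^{-1/2}\area(\partial\Omega)\,t^{1/2}+O(t),\\
(4\pi t)^{m/2}Z_\Omega(t)&=\vol(\Omega)-2^{-1}\pi^{1/2}\area(\partial\Omega)\,t^{1/2}+O(t).
\end{split}
\end{align}
See \cite{Gi}. In spite of this resemblance, the spectrum does not determine the heat content \cite{BDK}.

When the volume or the area is infinite, \eqref{eq1} gives no information. The basic questions are then whether $Q_\Omega(t)$ and $P_\Omega$ are finite, how large they are, and how fast a set of finite volume loses heat. Assuming a Hardy inequality, Ba\~nuelos, van den Berg and Carroll \cite{BBC} characterized the sets in $\R^m$ with $P_\Omega<\infty$, and van den Berg and Gilkey \cite{BG} obtained upper bounds for $Q_\Omega$ and $P_\Omega$ on manifolds. For general $\Omega\subset\R^m$ it is known (\cite{BD}, and Corollary 8 in \cite{BG}) that
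\begin{equation}\label{eq2}
Z_\Omega(t)\le(2\pi t)^{-m/2}Q_\Omega(t/2).
\end{equation}
Estimates in the opposite direction are due to van den Berg, Hempel and Voigt \cite{BHV} and to Vogt \cite{V}. These bound $Q_\Omega(t)$ by a higher power of the trace, evaluated at a fraction of $t$. Hence they give neither the order of growth of $Q_\Omega(t)$ as $t\to0$ nor the time at which it becomes finite.

Our main result is a two-sided comparison which needs no hypothesis on $\Omega$ and loses nothing as the dimension grows.

\begin{theorem}\label{The1}
Let $\Omega$ be an open set in $\R^m$. Then for all $t>0$
\begin{equation}\label{eq3}
Q_\Omega(t)\le(4\pi t)^{m/2}Z_\Omega(t)\le Q_\Omega(t/3).
\end{equation}
\end{theorem}

The second inequality is a consequence of a stronger statement, which allows a potential and holds on minimal submanifolds. For $\tau>0$ and a smooth function $V\ge0$ on $M$ put
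\begin{equation}\label{eq4}
L_\Omega(\tau,V)=\sup_\varphi\left\{-\int_\Omega\left(\tau|\nabla\varphi|^2+V\varphi^2+\varphi^2\log\varphi^2\right)dx\right\},
\end{equation}
where the supremum is over real $\varphi\in C_c^\infty(\Omega)$ with $\Vert\varphi\Vert_2=1$.

\begin{theorem}\label{The2}
Let $M=\R^m$ or, more generally, let $M$ have a minimal isometric immersion into some $\R^N$. Let $\Omega\subset M$ be open and let $V\ge0$ be smooth. Then for all $t>0$
\begin{equation}\label{eq5}
(4\pi t)^{m/2}\tr\big(e^{t(\Delta-V)}\big)\le\exp L_\Omega(t/3,tV).
\end{equation}
Moreover, for all $\tau>0$
\begin{equation}\label{eq6}
\exp L_\Omega(\tau,0)\le Q_\Omega(\tau).
\end{equation}
\end{theorem}

\begin{remark}\label{r3}
If the gradient term is deleted from \eqref{eq4}, then \eqref{eq5} becomes the Golden--Thompson--Symanzik bound by $\int_\Omega e^{-tV}dx$ {\rm\cite{S}}. For $\varphi^2$ proportional to $e^{-tV}$ the gradient term equals $\frac{t^3}{12}\int|\nabla V|^2\varphi^2dx$. This is the first Wigner--Kirkwood correction to the classical partition function.
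\end{remark}

Theorem \ref{The1} answers the questions above in terms of the spectrum.

\begin{corollary}\label{C4}
Let $\Omega$ be an open set in $\R^m$. If $Z_\Omega(t)<\infty$ then $Q_\Omega(t)<\infty$. If $Q_\Omega(t)<\infty$ then $Z_\Omega(t')<\infty$ for all $t'>t$. Furthermore
\begin{equation}\label{eq7}
P_\Omega\le(4\pi)^{m/2}\,\Gamma\Big(1+\frac m2\Big)\sum_{j}\lambda_j^{-1-m/2}\le3P_\Omega,
\end{equation}
where the sum is read as $+\infty$ if the spectrum is not discrete.
\end{corollary}

The first assertion is contained in \eqref{eq3}. The second follows from $p_\Omega(x,x;t')\le(4\pi(t'-t))^{-m/2}u_\Omega(x;t)$. Integration of \eqref{eq3} over $t$ gives \eqref{eq7}. Thus the torsional rigidities of two isospectral sets differ by at most a factor of $3$, in any dimension. A comparison related to \eqref{eq7}, with constants depending on $m$, is the landscape law for Schr\"odinger operators of David, Filoche and Mayboroda \cite{DFM}.

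For sets of finite volume the remainder in Weyl's law for the trace is comparable to the heat loss, however irregular the boundary may be.

\begin{corollary}\label{C5}
Let $\Omega$ be an open set in $\R^m$ with finite volume, and let $E_\Omega(t)=\vol(\Omega)-Q_\Omega(t)$. Then for all $t>0$
\begin{equation}\label{eq8}
\tfrac13E_\Omega(t)\le\vol(\Omega)-(4\pi t)^{m/2}Z_\Omega(t)\le E_\Omega(t).
\end{equation}
\end{corollary}

Indeed, $E_\Omega$ is concave by the spectral theorem and $E_\Omega(0)=0$, so that $E_\Omega(t/3)\ge E_\Omega(t)/3$.

Theorem \ref{The2} converts any Hardy inequality into a bound for the trace. Unlike the bounds of this kind due to Davies \cite{D1,D2}, it retains the Weyl constant $(4\pi t)^{-m/2}$.

\begin{corollary}\label{C6}
Let $M$ and $\Omega$ be as in Theorem \ref{The2}. Suppose that $W\ge0$ is measurable and that $-\Delta\ge W$ as quadratic forms on $C_c^\infty(\Omega)$. Then for all $t>0$
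\begin{equation}\label{eq9}
Z_\Omega(t)\le(4\pi t)^{-m/2}\int_\Omega e^{-tW(x)/3}dx.
\end{equation}
In particular, if $\Omega$ has finite volume then
\begin{equation}\label{eq10}
Z_\Omega(t)\le(4\pi t)^{-m/2}\vol(\Omega)\,e^{-t\lambda_1/3}.
\end{equation}
\end{corollary}

To see this, note that for $V=0$ the expression in braces in \eqref{eq4} is at most $\int\varphi^2\log(e^{-\tau W}/\varphi^2)dx$. By Jensen's inequality this is at most $\log\int_\Omega e^{-\tau W}dx$.

Harrell and Hermi \cite{HH} conjectured that for $\Omega\subset\R^m$, $m\ge2$,
\[
Z_\Omega(t)\le(4\pi t)^{-m/2}\vol(\Omega)\exp\big(-t\vol(\Omega)^{-2/m}\big).
\]
Geisinger and Weidl \cite{GW} proved this for $m\le633$. It follows from \eqref{eq10} for all $m\ge2$, because the bound $e^{-t\lambda_1}\le(4\pi t)^{-m/2}\vol(\Omega)$ at $t=m/(2\lambda_1)$ gives $\lambda_1\vol(\Omega)^{2/m}\ge2\pi m/e>3$.

On a curved manifold the factor $(4\pi t)^{m/2}$ has to be replaced by the volume of a ball. Let $v(x,r)$ be the volume of the geodesic ball $B(x,r)$ in $M$.

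\begin{theorem}\label{The7}
Suppose that the Ricci curvature of $M$ is bounded below by $-K$, where $K\ge0$. There is a constant $C$, depending only on $m$, such that for every open $\Omega\subset M$ and all $0<s<t$
\begin{equation}\label{eq11}
\frac{e^{-CKt}}{C}\int_\Omega\frac{u_\Omega(x;t)}{v(x,t^{1/2})}\,dx\le Z_\Omega(t)\le Ce^{CKs}\int_\Omega\frac{u_\Omega(x;t-s)}{v(x,s^{1/2})}\,dx.
\end{equation}
\end{theorem}

The upper bound is a routine consequence of the Li--Yau estimate. The lower bound is the substantial part, and it gives a converse to Corollary 8 in \cite{BG} with no loss of time.

\begin{corollary}\label{C8}
Let $M$ and $\Omega$ be as in Theorem \ref{The7}. Then, with $C$ depending only on $m$,
\begin{equation}\label{eq12}
Q_\Omega(t)\le Ct^{m/2}e^{CKt}Z_\Omega(t),\qquad t>0.
\end{equation}
Suppose in addition that $\inf_{x\in M}v(x,1)>0$. Then $Q_\Omega(t)<\infty$ implies $Z_\Omega(t')<\infty$ for all $t'>t$. Moreover $P_\Omega<\infty$ if and only if the spectrum is discrete, $\lambda_1>0$ and $\sum_j\lambda_j^{-1-m/2}<\infty$.
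\end{corollary}

We do not know whether \eqref{eq12} holds with $C=(4\pi)^{m/2}$ when $K=0$. Nor do we claim that the factor $3$ in \eqref{eq7} or \eqref{eq8} is optimal.

Theorem \ref{The1} itself is sharp. By \eqref{eq1} neither inequality can be improved by a constant factor. Letting $t\to\infty$ for a bounded set shows that $Q_\Omega(t)$ on the left cannot be replaced by $Q_\Omega(ct)$ with $c<1$. The following example deals with the constant $1/3$.

\begin{example}\label{E9}
Let $c>1/3$, and let $B_m$ be the ball in $\R^m$ with centre $0$ and radius $\sigma m^{1/2}$. If $\sigma>1$ is large enough then
\[
\lim_{m\to\infty}\frac{(4\pi)^{m/2}Z_{B_m}(1)}{Q_{B_m}(c)}=\infty.
\]
\end{example}

To verify this, let $b=(b_1,\dots,b_m)$ be the Brownian bridge on $[0,1]$ associated with $\Delta$, minus its time average. Its coordinates are independent, and each $b_i(s)$ is a centred Gaussian variable with variance $1/6$. By the translation invariance of Lebesgue measure,
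\[
(4\pi)^{m/2}Z_{B_m}(1)=\int_{\R^m}\mathbb P\Big(\sup_s|x+b(s)|^2<m\sigma^2\Big)dx.
\]
The law of large numbers in $C[0,1]$ shows that $m^{-1}\sup_s|b(s)|^2\to1/6$ in probability. The process $x\cdot b$ has the law of $|x|b_1$. So for small $\varepsilon>0$ the integrand tends to $1$ uniformly on $\{|x|^2\le m(\sigma^2-1/6-\varepsilon)\}$. Hence
\[
\liminf_{m\to\infty}\frac1m\log\frac{(4\pi)^{m/2}Z_{B_m}(1)}{\vol(B_m)}\ge\frac12\log\Big(1-\frac1{6\sigma^2}\Big)=-\frac1{12\sigma^2}+O(\sigma^{-4}).
\]
On the other hand $Q_{B_m}(c)\le e^{-c\lambda_1}\vol(B_m)$, and the classical Hardy inequality gives $\lambda_1\ge(m-2)^2/(4m\sigma^2)$. Therefore
\[
\limsup_{m\to\infty}\frac1m\log\frac{Q_{B_m}(c)}{\vol(B_m)}\le-\frac c{4\sigma^2},
\]
and the assertion follows since $c/4>1/12$. The same computation shows that $1/3$ is the best constant independent of $m$ in \eqref{eq5}, \eqref{eq9} and \eqref{eq10}.

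\section{Proof of Theorem \ref{The1}}\label{sec2}

The second inequality in \eqref{eq3} is obtained from \eqref{eq5} with $V=0$ and \eqref{eq6}, both of which are proved in Section \ref{sec3}. Here we prove the first.

Any open $\Omega\subset M$ is an increasing union of relatively compact open subsets $D$ with smooth boundary, and $p_D$ increases to $p_\Omega$ along such a sequence. The same holds in the presence of a potential. By monotone convergence it is enough to consider these sets $D$.

The following lemma is a trace norm version of Davies' exponential perturbation estimate (Chapter 3 in \cite{D2}). The passage from the operator norm to the trace norm $\Vert\cdot\Vert_{\rm tr}$ by exterior powers is the one used for the matrix inequality $\Vert e^A\Vert_{\rm tr}\le\tr e^{(A+A^*)/2}$; see Section IX.3 in \cite{Bh}.

\begin{lemma}\label{L10}
Let $D\subset M$ be open and relatively compact, and let $\phi$ be a real Lipschitz function on $M$ with $|\nabla\phi|\le a$. Then the operator $T=e^\phi e^{t\Delta}e^{-\phi}$ in $L^2(D)$ satisfies
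\begin{equation}\label{eq13}
\Vert T\Vert_{\rm tr}\le e^{a^2t}Z_D(t).
\end{equation}
\end{lemma}

\begin{proof}
The operator $T$ is compact. Let $s_1\ge s_2\ge\cdots$ be its singular values. The product $s_1\cdots s_n$ is the norm of the $n$-th exterior power of $T$. This power is the restriction of $e^{F}e^{t\Delta_n}e^{-F}$ to the antisymmetric functions in $L^2(D^n)$, where $-\Delta_n$ is the Dirichlet Laplacian of $D^n$ and
\[
F(x_1,\dots,x_n)=\phi(x_1)+\dots+\phi(x_n),\qquad|\nabla F|^2\le na^2.
\]
On antisymmetric functions $-\Delta_n\ge\lambda_1+\dots+\lambda_n$, where the $\lambda_j$ are the eigenvalues for $D$.

Let $f\in L^2(D^n)$ be real and antisymmetric, and put $f_r=e^Fe^{r\Delta_n}e^{-F}f$. For $r>0$ this function is antisymmetric and belongs to $H^1_0(D^n)$. Hence
\begin{align*}
\frac12\frac d{dr}\Vert f_r\Vert_2^2&=-\int\nabla(e^Ff_r)\cdot\nabla(e^{-F}f_r)
=\int|\nabla F|^2f_r^2-\int|\nabla f_r|^2\\
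&\le\sum_{j=1}^n(a^2-\lambda_j)\,\Vert f_r\Vert_2^2.
\end{align*}
Integrating over $[0,t]$ we find that for every $n$
\[
\prod_{j=1}^ns_j\le\prod_{j=1}^ne^{t(a^2-\lambda_j)}.
\]
For non-increasing sequences of non-negative numbers, inequalities between all partial products imply the same inequalities between all partial sums (Section II.3 in \cite{Bh}). This gives \eqref{eq13}.
\end{proof}

Now let $M=\R^m$, fix $z\in\R^m$, and take $\phi(x)=z\cdot x/(2t)$. Extend $T$ by zero to $L^2(\R^m)$, and let $S_z$ be the unitary operator $(S_zf)(x)=f(x+z)$. The operator $TS_z$ is the product of the Hilbert--Schmidt operators $e^\phi e^{t\Delta/2}$ and $e^{t\Delta/2}e^{-\phi}S_z$. Computing its trace from their kernels, and using the semigroup property, we obtain
\[
\tr(TS_z)=\int_{\R^m}e^{\phi(x)-\phi(x-z)}p_D(x,x-z;t)\,dx.
\]
Here $\phi(x)-\phi(x-z)=|z|^2/(2t)$. By Lemma \ref{L10} with $a=|z|/(2t)$ the left hand side is at most $e^{|z|^2/(4t)}Z_D(t)$. Therefore
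\begin{equation}\label{eq14}
\int_{\R^m}p_D(x,x-z;t)\,dx\le e^{-|z|^2/(4t)}Z_D(t).
\end{equation}
Integration of \eqref{eq14} over $z\in\R^m$ gives $Q_D(t)\le(4\pi t)^{m/2}Z_D(t)$. \qed

\section{Proof of Theorem \ref{The2}}\label{sec3}

Symanzik's proof \cite{S} of the classical bound writes the trace as an integral over Brownian loops and applies Jensen's inequality to the time parameter of the loop. We first tilt the Gaussian kernel by a factor which depends on the base point of the loop. The tilt is chosen so that the terms which couple two points of the loop cancel on averaging over the base point.

\begin{lemma}\label{L11}
Let $M$ be as in Theorem \ref{The2}, and let $D\subset M$ be open and relatively compact with smooth boundary. Let $t>0$, let $\psi$ be real and smooth in a neighbourhood of $\overline D$, and put
\begin{equation}\label{eq15}
V_\psi=-\frac\psi t+\frac{\Delta\psi}6+\frac{|\nabla\psi|^2}{12}.
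\end{equation}
Then, with Dirichlet conditions on $\partial D$,
\begin{equation}\label{eq16}
(4\pi t)^{m/2}\tr\big(e^{t(\Delta-V_\psi)}\big)\le\int_De^{\psi(x)}dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota:M\to\R^N$ be the immersion, and regard tangent vectors to $M$ as vectors in $\R^N$. For $x,y\in\overline D$ and $0\le s<t$ write
\[
z=\iota(y)-\iota(x),\quad\xi=\nabla\psi(x),\quad\eta=\nabla\psi(y),\quad\theta=1-s/t.
\]
Minimality means that $\Delta\iota=0$. Consequently
\begin{equation}\label{eq17}
\Delta_y(\xi\cdot z)=0,\qquad\Delta_y|z|^2=2m.
\end{equation}
Fix $x\in D$ and define
\[
G(y,s)=(4\pi(t-s))^{-m/2}\exp\left(-\frac{|z|^2}{4(t-s)}+\theta\Big(\frac{\psi(y)}3+\frac{\xi\cdot z}6\Big)\right).
\]
By \eqref{eq17},
\begin{equation}\label{eq18}
(\partial_s+\Delta_y)\log G=-\frac{|z|^2}{4(t-s)^2}-\frac1t\Big(\frac{\psi(y)}3+\frac{\xi\cdot z}6\Big)+\frac\theta3\Delta\psi(y).
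\end{equation}
The gradient $\nabla_y\log G$ is the orthogonal projection onto the tangent space at $y$ of the vector $-z/(2(t-s))+\theta(\eta/3+\xi/6)$. Since $\theta/(t-s)=1/t$,
\begin{equation}\label{eq19}
|\nabla_y\log G|^2\le\frac{|z|^2}{4(t-s)^2}-\frac zt\cdot\Big(\frac\eta3+\frac\xi6\Big)+\theta^2\Big|\frac\eta3+\frac\xi6\Big|^2.
\end{equation}
By convexity $|\eta/3+\xi/6|^2\le|\eta|^2/6+|\xi|^2/12$. Adding \eqref{eq18} and \eqref{eq19} we obtain
\begin{equation}\label{eq20}
(\partial_s+\Delta_y)G\le U(x,y,s)\,G,
\end{equation}
where
\begin{equation}\label{eq21}
U(x,y,s)=-\frac{\psi(y)}{3t}-\frac{(\xi+\eta)\cdot z}{3t}+\frac\theta3\Delta\psi(y)+\theta^2\Big(\frac{|\eta|^2}6+\frac{|\xi|^2}{12}\Big).
\end{equation}
The function $U$ is smooth on $\overline D\times\overline D\times[0,t]$.

Let $k_x(y,s)\ge0$, $0<s\le t$, be the solution of $\partial_sk=\Delta_yk-U(x,y,s)k$ in $D$ which vanishes on $\partial D$ and has the unit point mass at $x$ as initial value. Its outward normal derivative $\partial_\nu k_x$ is non-positive. Green's formula and \eqref{eq20} give, for $0<s<t$,
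\[
\frac d{ds}\int_Dk_xG\,dy=\int_Dk_x\,(\partial_s+\Delta_y-U)G\,dy+\int_{\partial D}G\,\partial_\nu k_x\le0.
\]
As $s\to0$ the integral $\int_Dk_xG\,dy$ tends to $G(x,0)$. As $s\to t$ its lower limit is at least $k_x(x,t)$, because $|z|$ does not exceed the Riemannian distance $d(x,y)$, $\theta\to0$, and $k_x$ is continuous at $(x,t)$. Hence
\begin{equation}\label{eq22}
k_x(x,t)\le G(x,0)=(4\pi t)^{-m/2}e^{\psi(x)/3}.
\end{equation}

Let $\mu$ be the Brownian loop measure on continuous maps $\omega:\R/t\mathbb Z\to D$. For $0\le s_1<\dots<s_n<t$, the image of $\mu$ under $\omega\mapsto(\omega(s_1),\dots,\omega(s_n))$ has density
\[
\prod_{i=1}^np_D(x_i,x_{i+1};s_{i+1}-s_i),\qquad x_{n+1}=x_1,\quad s_{n+1}=s_1+t.
\]
Thus $\mu$ is finite and invariant under the rotations $\omega\mapsto\omega(r+\cdot)$. Put
\[
A(\omega)=\frac23\psi(\omega(0))-\int_0^tU(\omega(0),\omega(s),s)\,ds.
\]
By the Feynman--Kac formula and \eqref{eq22},
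\begin{equation}\label{eq23}
\int e^{A}d\mu=\int_De^{2\psi(x)/3}k_x(x,t)\,dx\le(4\pi t)^{-m/2}\int_De^{\psi(x)}dx.
\end{equation}

Next we compute the average $\overline A(\omega)=t^{-1}\int_0^tA(\omega(r+\cdot))\,dr$. The function
\[
(\xi+\eta)\cdot z=(\nabla\psi(x)+\nabla\psi(y))\cdot(\iota(y)-\iota(x))
\]
changes sign when $x$ and $y$ are interchanged. Its integral over all pairs $(x,y)=(\omega(r),\omega(r'))$ is therefore zero, and the second term in \eqref{eq21} contributes nothing to $\overline A$. For the other terms we use $\int_0^t\theta\,ds=t/2$ and $\int_0^t\theta^2ds=t/3$. The result is
\[
\overline A(\omega)=\frac1t\int_0^t\Big(\psi-\frac t6\Delta\psi-\frac t{12}|\nabla\psi|^2\Big)(\omega(r))\,dr=-\int_0^tV_\psi(\omega(r))\,dr.
\]
The Feynman--Kac formula, Jensen's inequality and the invariance of $\mu$ now give
\[
\tr\big(e^{t(\Delta-V_\psi)}\big)=\int e^{\overline A}d\mu\le\frac1t\int_0^t\!\int e^{A(\omega(r+\cdot))}d\mu(\omega)\,dr=\int e^Ad\mu.
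\]
Together with \eqref{eq23} this proves \eqref{eq16}.
\end{proof}

It remains to solve the equation $V_\psi=V$.

\begin{lemma}\label{L12}
Let $D\subset M$ be open and relatively compact, let $\tau>0$, and let $V\ge0$ be smooth on $M$. There is a function $w\in C^\infty(D)$ with $0<w\le1$ such that
\begin{equation}\label{eq24}
\tau\Delta w=Vw+w\log w^2,\qquad\int_Dw^2dx=\exp L_D(\tau,V).
\end{equation}
\end{lemma}

\begin{proof}
For bounded $w\in H_0^1(D)$ let
\[
J(w)=\int_D\left(\tau|\nabla w|^2+Vw^2+w^2\log w^2-w^2\right)dx.
\]
The function $w^2\log w^2-w^2$ attains its minimum $-1$ at $w=\pm1$. So replacing $w$ by $\min(|w|,1)$ does not increase $J$, and there is a minimizing sequence with values in $[0,1]$ which is bounded in $H^1_0(D)$. By Rellich's theorem, dominated convergence and weak lower semicontinuity, $J$ has a minimizer $w$ with $0\le w\le1$. The first identity in \eqref{eq24} is its Euler--Lagrange equation. Testing this equation with $w$ gives $J(w)=-\int_Dw^2dx$.

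Let $\varphi\in C_c^\infty(D)$ with $\Vert\varphi\Vert_2=1$, and let $\ell(\varphi)$ be the expression in braces in \eqref{eq4}. Then
\begin{equation}\label{eq25}
\min_{\alpha>0}J(\alpha^{1/2}\varphi)=\min_{\alpha>0}\alpha\big(\log\alpha-1-\ell(\varphi)\big)=-e^{\ell(\varphi)}.
\end{equation}
Every bounded function in $H_0^1(D)$ is the $H^1$ limit of a uniformly bounded sequence in $C_c^\infty(D)$, and $J$ converges along such a sequence. Hence $\min J=-\exp L_D(\tau,V)$, which is the second identity in \eqref{eq24}.

By \eqref{eq25} the infimum of $J$ on each component of $D$ is negative, so $w$ does not vanish identically on any component. Since $(-\tau\Delta+V)w=-w\log w^2\ge0$, the strong maximum principle gives $w>0$ in $D$. Elliptic regularity then shows that $w$ is smooth.
\end{proof}

To prove \eqref{eq5}, let $D'$ be a relatively compact open subset of $\Omega$ with smooth boundary. Choose an open set $D$, relatively compact in $\Omega$, with $\overline{D'}\subset D$. Apply Lemma \ref{L12} on $D$ with $\tau=t/3$ and with $tV$ in place of $V$, and put $\psi=\log w^2$. By \eqref{eq24}
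\[
\frac{\Delta\psi}6+\frac{|\nabla\psi|^2}{12}=\frac{\Delta w}{3w}=V+\frac\psi t,
\]
that is, $V_\psi=V$. Lemma \ref{L11} shows that the left hand side of \eqref{eq5} for $D'$ is at most
\[
\int_{D'}w^2dx\le\exp L_D(t/3,tV)\le\exp L_\Omega(t/3,tV).
\]
Letting $D'$ increase to $\Omega$ we obtain \eqref{eq5}.

The proof of \eqref{eq6} is a standard argument of Donsker--Varadhan type. The function $u=u_\Omega$ is smooth and positive on $\Omega\times(0,\infty)$, and $u(\cdot\,;s)\to1$ locally uniformly as $s\to0$. For $\varphi\in C_c^\infty(\Omega)$ with $\Vert\varphi\Vert_2=1$,
\[
\frac d{ds}\int_\Omega\varphi^2\log u\,dx=\int_\Omega\Big(\varphi^2\frac{|\nabla u|^2}{u^2}-2\varphi\,\frac{\nabla\varphi\cdot\nabla u}u\Big)dx\ge-\int_\Omega|\nabla\varphi|^2dx.
\]
By the semigroup property $Q_\Omega(\tau)=\int_\Omega u^2(x;\tau/2)\,dx$. Jensen's inequality therefore gives
\begin{align*}
\log Q_\Omega(\tau)&\ge\int_{\{\varphi\ne0\}}\varphi^2\log\frac{u^2(x;\tau/2)}{\varphi^2}\,dx\\
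&\ge-\tau\int_\Omega|\nabla\varphi|^2dx-\int_\Omega\varphi^2\log\varphi^2dx.
\end{align*}
Taking the supremum over $\varphi$ proves \eqref{eq6}. \qed

\section{Proof of Theorem \ref{The7}}\label{sec4}

In this section $C$ denotes constants depending only on $m$, and $\kappa=(mK)^{1/2}$. The Bishop--Gromov theorem implies that
\begin{equation}\label{eq26}
v(x,R)\le(R/r)^me^{\kappa R}v(x,r),\qquad0<r\le R.
\end{equation}
The estimate of Li and Yau (Corollary 3.1 in \cite{LY}) states that
\[
p_M(x,y;s)\le C\,v(x,s^{1/2})^{-1/2}v(y,s^{1/2})^{-1/2}\exp\Big(CKs-\frac{d(x,y)^2}{5s}\Big).
\]
Since $v(x,s^{1/2})\le v(y,s^{1/2}+d(x,y))$, it follows from \eqref{eq26} that
\[
p_\Omega(x,y;s)\le p_M(x,y;s)\le Ce^{CKs}/v(x,s^{1/2}).
\]
Inserting this into $p_\Omega(x,x;t)=\int_\Omega p_\Omega(x,y;t-s)p_\Omega(x,y;s)\,dy$ proves the upper bound in \eqref{eq11}.

For the lower bound we may again replace $\Omega$ by a relatively compact open set $D$. The next lemma takes the place of \eqref{eq14}.

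\begin{lemma}\label{L13}
Let $H\ge0$ be bounded and measurable on $D\times D$, with
\[
\sup_x\int_DH(x,y)\,dy\le\beta,\qquad\sup_y\int_DH(x,y)\,dx\le\beta.
\]
Suppose there are $h\ge0$ and a $1$-Lipschitz function $\phi$ on $M$ such that $\phi(y)-\phi(x)\ge h$ whenever $H(x,y)>0$. Then
\[
\int_D\int_Dp_D(x,y;t)H(x,y)\,dx\,dy\le\beta e^{-h^2/(4t)}Z_D(t).
\]
\end{lemma}

\begin{proof}
Let $a=h/(2t)$ and $T=e^{a\phi}e^{t\Delta}e^{-a\phi}$. Let $S$ be the operator with kernel $H(x,y)e^{a(\phi(x)-\phi(y))}$. Schur's test gives $\Vert S\Vert\le\beta e^{-ah}$. Both operators are Hilbert--Schmidt, and the double integral equals $\tr(TS)$. By Lemma \ref{L10} this is at most $\beta e^{a^2t-ah}Z_D(t)$.
\end{proof}

Put $r=t^{1/2}$. For $k=0,1,2,\dots$ let $H_k(x,y)=1/v(x,r)$ if $kr\le d(x,y)<(k+1)r$, and $H_k(x,y)=0$ otherwise. Then
\begin{equation}\label{eq27}
\int_D\frac{u_D(x;t)}{v(x,r)}\,dx=\sum_{k\ge0}I_k,\qquad I_k=\int_D\int_Dp_D(x,y;t)H_k(x,y)\,dx\,dy.
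\end{equation}
If $d(x,y)<(k+1)r$, then the balls of radius $(k+1)r$ about $x$ and about $y$ both lie in $B(x,2(k+1)r)$. By \eqref{eq26} their volumes are at most $\beta_kv(x,r)$, where
\[
\beta_k=(2k+2)^me^{2\kappa(k+1)r}.
\]
Hence $H_k$ satisfies the integral bounds of Lemma \ref{L13} with $\beta=\beta_k$. The choice $\phi=0$, $h=0$ gives $I_0\le\beta_0Z_D(t)$.

Let $k\ge1$, and let $\{x_i\}$ be a maximal set of points of $M$ with mutual distances at least $kr/4$. The balls $B(x_i,kr/4)$ cover $M$, and the balls $B(x_i,kr/8)$ are disjoint. If $d(x_i,x_j)<5kr$ then
\[
B(x_j,kr/8)\subset B(x_i,6kr)\subset B(x_j,11kr).
\]
By \eqref{eq26}, for each $i$ there are at most $N_k=88^me^{11\kappa kr}$ such indices $j$, including $i$ itself. A greedy colouring therefore divides $\{x_i\}$ into at most $N_k$ classes, in each of which the mutual distances are at least $5kr$.

Let $\phi$ be the distance to one of these classes. Suppose that $\phi(x)<kr/4$ and $H_k(x,y)>0$, and let $x_i$ be the point of the class nearest to $x$. Since $kr\le d(x,y)<2kr$, we have $3kr/4<d(y,x_i)<9kr/4$. Every other point of the class is at distance more than $11kr/4$ from $y$. Thus $\phi(y)-\phi(x)\ge kr/2$. We apply Lemma \ref{L13} to $H_k(x,y)1_{\{\phi(x)<kr/4\}}$ with $h=kr/2$, and sum over the classes. This gives
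\[
I_k\le N_k\beta_ke^{-k^2/16}Z_D(t).
\]
Substitution into \eqref{eq27} yields
\[
\int_D\frac{u_D(x;t)}{v(x,r)}\,dx\le Z_D(t)\sum_{k\ge0}\big(176(k+1)\big)^me^{13\kappa(k+1)r-k^2/16}\le Ce^{CKt}Z_D(t),
\]
where the last step uses $13\kappa(k+1)r\le(k+1)^2/64+C\kappa^2t$. This is the lower bound in \eqref{eq11}. \qed\\

Finally we prove Corollary \ref{C8}. Letting $r\to0$ in \eqref{eq26} gives $v(x,R)\le CR^me^{\kappa R}$, and \eqref{eq12} follows from the lower bound in \eqref{eq11}.

If $\inf_xv(x,1)>0$, then \eqref{eq26} and the upper bound in \eqref{eq11} give a constant $C_M$ such that
\[
Z_\Omega(t)\le C_Ms^{-m/2}Q_\Omega(t-s),\qquad0<s<\min(t,1).
\]
Since $Z_\Omega$ is non-increasing, this proves the second assertion. Taking $s=t/2$ and using \eqref{eq12}, we see also that $\int_0^1Q_\Omega(t)\,dt$ and $\int_0^1t^{m/2}Z_\Omega(t)\,dt$ are finite or infinite together.

Suppose they are finite. Then the spectrum is discrete. If $\lambda_1>0$, both $Q_\Omega(t)=\Vert u_\Omega(\cdot\,;t/2)\Vert_2^2$ and $Z_\Omega(t)$ decay exponentially for $t\ge1$. If $\lambda_1=0$ and $\varphi_1\ge0$ is a corresponding normalized eigenfunction, then $Z_\Omega(t)\ge1$ and $Q_\Omega(t)\ge(\int_\Omega\varphi_1dx)^2>0$ for all $t$. So in every case $P_\Omega$ is finite if and only if $\int_0^\infty t^{m/2}Z_\Omega(t)\,dt$ is finite, which is the stated condition on the spectrum. \qed

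\end{document}
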